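\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition}{Definition}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\tM}{\widetilde{\mathcal M}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Direction and magnitude of vegetation band arcing\\ on terrain of arbitrary relief}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dryland vegetation bands tend to bow uphill in valleys and downhill on ridges. Gandhi et al.\ reproduced this rule in simulations of a Klausmeier model with topography, and left open what fixes the size of the arcs. We give a rigorous theory for their model. Under a nondegeneracy condition, every stable straight band continues to a locally unique, nonlinearly stable arced band on every sufficiently gentle periodic cross-section, however wide and deep the valleys are. On wide sinusoidal terrain the direction of arcing is decided by the sign of one number $\Gamma$, obtained from the migration speed of straight bands. At low relief, $\Gamma$ is the ratio of band curvature to contour curvature. We prove that $\Gamma>0$ for stable bands near every supercritical onset, for all parameter values. For slowly migrating bands under fast runoff we find $\Gamma$ explicitly and obtain the sharp bound $\Gamma>4$. We also prove that the rule fails on some non-sinusoidal terrains, where a stable band curves the same way on the ridge line and on the valley line.

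\medskip
\noindent\textbf{Subject Areas:} biomathematics, pattern formation.
\end{abstract}

\section{Introduction}

On gentle hillslopes in dry climates, vegetation often collects into bands that lie across the slope and creep uphill. The bands are seldom straight, and their shape has been linked to the terrain since the first aerial surveys~\cite{Mac}. Gandhi, Werner, Iams, Gowda and Silber~\cite{G} measured this link in Western Australia. There, 80\% of the bands in valleys were convex-upslope and 70\% of those on ridges were convex-downslope. We call this pairing the \emph{arcing rule}. To account for it, they extended Klausmeier's model~\cite{K} for water $W$ and biomass $B$ to
\begin{equation}\label{model}
W_t=\nabla\cdot(W\nabla\zeta)-W-WB^2+a,\qquad
B_t=\nabla^2B-mB+WB^2 .
\end{equation}
Here $a>0$ is rainfall, $m>0$ is mortality, and the elevation is
\begin{equation}\label{terrain}
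\zeta=vx+h(y),\qquad v>0 .
\end{equation}
Their simulations with $h=v\sigma\cos ky$, $v=10$ and $m=0.45$ obey the rule. In shallow channels the simulated bands are much more curved than the contours. The evidence in~\cite{G} is numerical, and the mechanism that sets the magnitude of the curvature is left as a question.

Later analysis has treated curved bands and uneven terrain separately. Bastiaansen, Carter and Doelman~\cite{BCD} used the corner theory of Haragus and Scheel~\cite{HS} to obtain bent stripes in a modified Klausmeier model on a uniform slope. Bastiaansen, Chirilus-Bruckner and Doelman~\cite{BCBD} proved existence and stability of stationary pulses on varying terrain in one dimension, with water diffusion. The closest recent study is by Roberts, Gandhi and Silber~\cite{RGS}, who examine the robustness of curvature and confinement on undulating slopes. We have seen only parts of its introduction and cannot compare results in detail. We know of no earlier proof of the arcing rule for~\eqref{model}.

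Describing a curved wave by a phase equation, and linearizing that equation by the Cole--Hopf transformation, is a classical idea~\cite{Ku}. See~\cite{LME} for a formal treatment with spatial forcing and~\cite{DSSS,RW} for rigorous results in homogeneous media. Two further difficulties arise here. Water does not diffuse, so cross-slope transport is not a regular perturbation. Also, the spectral gap closes as the valleys widen, so an expansion in $\sigma$ gives no control of deep valleys. We use estimates that are local in $y$. They require the cross-slope to be gentle but place no bound on the relief.

Section~\ref{sec:straight} defines the quantities attached to a straight band. Section~\ref{sec:arcs} gives the existence, stability, shape and direction of the arcs. Section~\ref{sec:sign} verifies the hypotheses and determines the sign of $\Gamma$ in two regimes, one of which includes the slope and mortality used in~\cite{G}. The longer proofs are in the appendices.

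\section{Straight bands on a uniform hillslope}\label{sec:straight}

Write $U=(W,B)$, $PU=(0,B)$ and $QU=(W,0)$, and let $\av{\cdot}$ denote the mean over a period. A \emph{straight band} is a positive nonconstant solution $U_0(\theta)$, $\theta=x-c_0t$, of~\eqref{model} with $h=0$, which is $L$-periodic and has $v+c_0>0$. The period $L$ need not be minimal. Perturbations of period $L$ with transverse wavenumber $\ell$ are governed by $\cL_\ell=\cL-\ell^2P$, where
\[
\cL=\begin{pmatrix}(v+c_0)\partial_\theta-1-B_0^2&-2W_0B_0\\ B_0^2&\partial_\theta^2+c_0\partial_\theta-m+2W_0B_0\end{pmatrix}.
\]
Translation invariance gives $\cL U_0'=0$. Suppose this eigenvalue is algebraically simple, and let $U^*$ be the adjoint null vector with $\av{U^*\cdot U_0'}=1$. The eigenvalue continues as $-D\ell^2+O(\ell^4)$, where $D=\av{U^*\cdot PU_0'}$.

Now give the one-dimensional model a water loss rate $r$ and a dispersal rate $d$:
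\begin{equation}\label{oneD}
W_t=vW_x-rW-WB^2+a,\qquad B_t=dB_{xx}-mB+WB^2 .
\end{equation}
By the implicit function theorem the band persists near $r=d=1$, at fixed $L,a,m$, with a smooth speed $c(v,r,d)$. Differentiating the profile equation and pairing with $U^*$ gives
\begin{equation}\label{coef}
c_v=D-1,\qquad c_r=\av{U^*\cdot QU_0},\qquad c_d=-\av{U^*\cdot PU_0''}.
\end{equation}

\begin{definition}
A straight band is \emph{stable} if the operators $\cL_\ell$, $\ell\in\mathbb R$, have no eigenvalue with nonnegative real part other than an algebraically simple zero at $\ell=0$, and $D>0$. It is \emph{admissible} if also $c_d\ne0$. Its \emph{arcing number} is
\[
\Gamma=-\frac{v\,c_r}{D}=-\frac{v\,c_r}{1+c_v}.
\]
\end{definition}

A stable band thus has $\Gamma>0$ exactly when extra water loss slows its migration.

\section{Arcing on ridges and in valleys}\label{sec:arcs}

Fix an admissible band. In this section and in Appendix~\ref{app:main}, the constants $C,\eps_0,k_0$ depend only on this band and the model parameters. They do not depend on $h$ or its period.

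\subsection{Existence and stability of arced bands}

Let $h$ be smooth with any period $L_y$. We seek traveling waves
\begin{equation}\label{ansatz}
U=U_0(\theta)+u(\theta,y),\qquad \theta=x-(c_0+\lambda)t-\phi(y),
\end{equation}
where $u=(w,b)$ has periods $L$ and $L_y$, and $\phi$ has period $L_y$ and mean zero. We require $\int_0^L bB_0'\,d\theta=0$ for every $y$. The curve $x=\phi(y)$ is then the \emph{center line} of the band, found by a least-squares fit of the straight biomass profile along each downhill transect.

\begin{theorem}\label{thm:exist}
There is $\eps_0>0$ such that, whenever
\[
\eps:=\|h'\|_\infty+\|h''\|_{C^4}^{1/2}\le\eps_0,
\]
the model \eqref{model}--\eqref{terrain} has a positive traveling wave~\eqref{ansatz} with $|\phi'|\le C\eps$ and $|u|+|\lambda|+|\phi''|\le C\eps^2$. It has the following properties.
\begin{enumerate}
\item[(i)] It is the only such wave with $(u,\phi',\lambda)$ in a neighborhood of zero whose size, in the norms of Appendix~\ref{app:main}, is independent of $h$.
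\item[(ii)] Every solution with periods $L,L_y$ that starts sufficiently close to it in $H^2$ converges exponentially to an $x$-translate of it. The rate and the required closeness may depend on $h$.
\item[(iii)] Its center line satisfies
\begin{equation}\label{shape}
\bigl|D\phi''+c_d\phi'^2-c_vh'\phi'-c_rh''-\lambda\bigr|\le C\bigl(\eps^3+\|h^{(4)}\|_{C^2}\bigr).
\end{equation}
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:main}. Neither $h$ nor $\phi$ has to be small.

\subsection{Band curvature relative to contour curvature}

For wide valleys, \eqref{shape} determines the whole arc.

\begin{proposition}\label{prop:shape}
Let $h(y)=g(ky)$, where $g$ is any smooth $2\pi$-periodic function with mean zero. As $k\to0$, we have $\lambda/k^2\to\Lambda$ and $\phi(Y/k)\to\Phi(Y)$ in $C^2$. Here $(\Phi,\Lambda)$ is the unique solution, with $\Phi$ $2\pi$-periodic and of mean zero, of
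\begin{equation}\label{limit}
D\Phi''+c_d\Phi'^2-c_vg'\Phi'-c_rg''=\Lambda .
\end{equation}
If $g=\delta g_1$ and $\delta\to0$, then
\begin{equation}\label{low}
\Phi=-\Gamma\,\frac gv+O(\delta^2),\qquad
\Lambda=\frac{c_r(c_dc_r-Dc_v)}{D^2}\av{g'^2}+O(\delta^3).
\end{equation}
\end{proposition}

\begin{proof}
The substitution $\Psi=\exp(c_d\Phi/D)$ turns~\eqref{limit} into
\[
D\Psi''-c_vg'\Psi'-(c_dc_r/D)g''\Psi=(c_d\Lambda/D)\Psi,\qquad\Psi>0 .
\]
The principal periodic eigenpair exists and is unique up to scaling, so $(\Phi,\Lambda)$ exists and is unique. Since $\eps=O(k)$, Theorem~\ref{thm:exist} bounds $\lambda/k^2$ and the first two derivatives of $\phi(Y/k)$. These satisfy~\eqref{limit} up to $O(k)$. Compactness and uniqueness give convergence in $C^1$, and the equation upgrades this to $C^2$. The implicit function theorem at $g=0$ gives the first formula in~\eqref{low}. Averaging~\eqref{limit} gives the second.
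\end{proof}

The contours are the curves $x=-g/v+\text{const}$. At low relief, therefore, \emph{a band is a contour magnified by the factor $\Gamma$}. The term $h''W$ changes the water loss rate locally, and so changes the migration speed by $-c_rh''$. The band bends until its transverse stiffness $D$ cancels this difference in speed.

\subsection{The direction of arcing on sinusoidal terrain}

For the terrain of~\cite{G}, the direction can be determined without taking a limit. The ridge line is $y=0$ and the valley line is $y=\pi/k$.

\begin{theorem}\label{thm:dir}
Suppose $\Gamma\neq0$. There is $k_0>0$ such that, for $h=v\sigma\cos ky$ with $0<k\le k_0$ and $0<\sigma\le k_0/k$,
\begin{equation}\label{rule}
\Gamma\phi'>0\ \text{ on }(0,\pi/k),\qquad \Gamma\phi''(0)>0>\Gamma\phi''(\pi/k).
\end{equation}
\end{theorem}

If $\Gamma>0$, the band advances strictly from ridge to valley. It is convex-downslope on the ridge line and convex-upslope on the valley line. The admitted relief grows in proportion to the valley width. The proof is in Appendix~\ref{app:dir}.

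\subsection{Terrain on which the rule fails}

On a symmetric ridge or valley line, \eqref{limit} reads $D\Phi''=\Lambda+c_rg''$. The constant $\Lambda$ depends on the entire cross-section and can outweigh the local curvature.

\begin{proposition}\label{prop:fail}
Suppose $\Gamma\ne0$. If $c_dc_r=Dc_v$, then $\Phi=-\Gamma g/v$ for every $g$. Otherwise there is an even $g$, with one ridge and one valley per period and $g''\neq0$ at both, such that for all small $k$ the curvature $\phi''$ has the same strict sign on the two lines.
\end{proposition}

\begin{proof}
The first claim follows by substitution. For the second, take $g'=-\delta(\sin^3Y+\delta'\sin Y)$. At $\delta'=0$, use~\eqref{low} to fix a small $\delta>0$ with $\Lambda\ne0$. By uniqueness $\Phi$ is even, so $D\Phi''(0)=D\Phi''(\pi)=\Lambda$. These signs persist for small $\delta'>0$, and then for small $k$ by Proposition~\ref{prop:shape}.
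\end{proof}

Theorem~\ref{thm:slow} shows that the second alternative occurs.

\section{The arcing number near onset and under fast runoff}\label{sec:sign}

Let $(W_*,B_*)$ be the uniform vegetated state and put $s=B_*^2$, so that $a=m(1+s)/\sqrt s$. This state is linearly stable to uniform perturbations when $s>\max(1,m-1)$. Bands of period $L$ bifurcate at a rainfall $a_T$ where the wavenumber $2\pi/L$ is neutral. We call the bifurcation \emph{supercritical} if the derivative of $a$ with respect to the squared amplitude is negative. Weakly nonlinear and transverse stability analyses of Klausmeier-type models appear in~\cite{vdS,Siero}. The new point below is the sign of $c_r$ over the whole parameter range.

\begin{theorem}\label{thm:onset}
(a) For all $v,m,L>0$, near any supercritical bifurcation with $s>\max(1,m-1)$, the bands have $c_r<0$. Hence $\Gamma>0$ whenever they are stable.

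(b) If $m\le2$ and $v>(4-m)/\sqrt{2m}$, such a bifurcation occurs for $L=2\pi\sqrt{2/m}$, and the bands near it are admissible.
\end{theorem}

Part (b) includes $v=10$, $m=0.45$. For these bands Theorems~\ref{thm:exist} and~\ref{thm:dir} prove the arcing rule with no remaining hypothesis.

Away from onset we use the slowly migrating bands studied by Sherratt~\cite{Sh}. For $L>2\pi/\sqrt m$, let $\beta$ be the positive solution of
\[
\beta''-\beta+\beta^2=0
\]
with minimal period $L\sqrt m$ and a maximum at zero. Put $\mu=\av\beta$ and $E=\av{\beta'^2}$.

\begin{theorem}\label{thm:slow}
Fix $m>0$, $L>2\pi/\sqrt m$ and $s>\max(1,10m)$, and let $a=m\sqrt\mu\,(1+s)/\sqrt s$. For all large $v$ there is a stable straight band, which converges as $v\to\infty$ to $W=m\sqrt{\mu/s}$, $B=\sqrt{s/\mu}\,\beta(\sqrt m\,\theta)$. It satisfies
\begin{equation}\label{four}
\lim_{v\to\infty}\Gamma=\frac47\left(3+\frac2\mu+\frac{2(1-\mu)}E\right)\frac{s}{s-1}>4,
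\end{equation}
and $4$ is the infimum over $L$ and $s$. Apart from at most three values of $s$, the band is admissible and $c_dc_r\ne Dc_v$ for large $v$.
\end{theorem}

In wide, shallow valleys these bands are more than four times as curved as the contours. The two theorems are proved in Appendices~\ref{app:onset} and~\ref{app:slow}.

\section{Conclusion}

On gentle cross-slopes, the arcing found numerically in~\cite{G} is governed by three derivatives of the speed of a straight band. They fix the direction of the arcs and, in wide valleys, their full shape at any relief. The exaggeration of the contours also has a quantitative explanation. The arcing rule depends on the form of the cross-section, however. A flat ridge top or valley floor can violate it, which may account for some of the exceptions in the Australian survey. We have not tested this against data.

The thresholds $\eps_0$ and $k_0$ are not computed, so the theorems do not certify any individual simulation in~\cite{G}. Stability refers to perturbations with periods $L$ and $L_y$. We have not determined the sign of $\Gamma$ outside the two regimes of Sec.~\ref{sec:sign}, nor treated the breakup and confinement of bands on strongly curved terrain.

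\appendix

\section{Proofs for arced bands}\label{app:main}

Auxiliary notation is local to each appendix.

\subsection{Linear estimates}

We work on the cylinder $(\theta,y)\in(\mathbb R/L\mathbb Z)\times\mathbb R$. Let $X^n$ consist of the triples $(u,\Theta)=(w,b,\Theta(y))\in H^n\times H^{n+2}\times H^n(\mathbb R)$ with $\av{bB_0'}=0$ for all $y$. We use two versions of the $H^n$ norm, or of the $X^n$ norm for triples:
\begin{itemize}
\item $\|\cdot\|_n$ is the supremum of the norms over unit intervals in $y$;
\item $\|\cdot\|_{n,y_0}$ is the norm after multiplication by $\operatorname{sech}\alpha(y-y_0)$.
\end{itemize}
For fixed $\alpha>0$, $\|\cdot\|_n$ is equivalent to $\sup_{y_0}\|\cdot\|_{n,y_0}$, and $\|f\tilde f\|_{n,y_0}\le C\|f\|_n\|\tilde f\|_{n,y_0}$ for $n\ge2$. Young's convolution inequality gives
\begin{equation}\label{hardy}
\Bigl\|\int_{y_0}^yf\Bigr\|_{n,y_0}\le C\|f\|_{n,y_0}.
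\end{equation}

Define $\cM(u,\Theta)=(\cL+P\partial_y^2)u+\Theta PU_0'$. An \emph{$\eta$-perturbation} of $\cM$, at level $n\in\{2,3,4\}$, is an operator
\[
\tM=\cM+(\tau_1(y)\partial_\theta+\tau_2(y)\partial_y)Q+\mathcal R
\]
with real coefficients and $\|\tau_j\|_4=O(\eta)$. Here $\mathcal R$ is a differential operator of order zero in $w,\Theta$ and at most two in $b$, whose coefficients are $O(\eta)$ in $\|\cdot\|_n$.

\begin{lemma}\label{lem:inv}
For small fixed $\alpha$ and all small $\eta$, the following hold uniformly in $y_0$.

(a) The equation $\tM(u,\Theta)=f$ has a unique solution in the weighted space, and $\|(u,\Theta)\|_{n,y_0}\le C\|f\|_{n,y_0}$. Periodic coefficients and data give a periodic solution.

(b) If $f=\sum_jf_j(y)e_j(\theta)+\tilde f$ with finitely many fixed smooth $e_j$, then
\[
\Bigl\|D\Theta-\sum_j\av{U^*\cdot e_j}f_j\Bigr\|_{2,y_0}\le C\sum_j\bigl(\|f_j''\|_{2,y_0}+\eta\|f_j\|_{4,y_0}\bigr)+C\|\tilde f\|_{2,y_0}.
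\]

(c) With $\Theta$ and the constraint omitted, (a) holds for perturbations of $\cL+P\partial_y^2-z$, uniformly for $\Re z\ge0$, $|z|\ge z_0>0$. The constants then depend on $z_0$.
\end{lemma}

\begin{proof}
\emph{The operator $\cM$.} Fourier transformation in $y$ gives the constrained problem $\cL_\ell u+\Theta PU_0'=f$, which is Fredholm of index zero. Suppose $f=0$. If $\ell=0$, pairing with $U^*$ gives $\Theta=0$, and the constraint then gives $u=0$. If $\ell\ne0$, then $\cL_\ell(u-\Theta U_0'/\ell^2)=0$. So $u=\Theta U_0'/\ell^2$, and the constraint gives $\Theta=0$. The inverse is therefore bounded for $\ell$ in compact sets.

In $L^2$, the first equation gives $\|w\|\le C(\|b\|+\|f\|)$. Pairing the second with $B_0'$ gives $|\Theta|\le C(\|b\|+\|f\|)$, because the term $\ell^2b$ drops out. The second equation then gives $\|b_{\theta\theta}\|+(1+\ell^2)\|b\|\le C(\|b\|+\|f\|)$, which closes the estimate for large $\ell$. Differentiating the equations shows that $\cM^{-1}:H^n\to X^n$ is bounded for $0\le n\le4$.

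\emph{Transport.} Let $\mathcal T_\tau=1+B_0^2-(v+c_0+\tau_1)\partial_\theta-\tau_2\partial_y$. It is inverted by integration along characteristics. The damping is at least $1$ and the derivatives of $\tau$ are $O(\eta)$, so energy estimates for successive derivatives bound $\mathcal T_\tau^{-1}$ on $H^n$. Moreover,
\[
\mathcal T_\tau^{-1}-\mathcal T_0^{-1}=\mathcal T_0^{-1}(\tau\cdot\nabla)\mathcal T_\tau^{-1}
\]
is $O(\eta)$ from $H^n$ to $H^{n-1}$. Take $\mathcal R=0$ and eliminate $w$. What remains is an $O(\eta)$ perturbation of an isomorphism from the constrained pairs $(b,\Theta)\in H^{n+1}\times H^{n-1}$ to $H^{n-1}$, so it is invertible. For $f\in H^n$ we then recover, with bounds, $w\in H^n$ from $\mathcal T_\tau^{-1}$, $\Theta\in H^n$ by pairing with $B_0'$, and $b\in H^{n+2}$ by elliptic regularity.

A Neumann series now includes $\mathcal R$. Conjugation by the weight only adds $O(\alpha)$ terms to $\mathcal R$. This proves the estimate in (a), and periodicity follows from uniqueness.

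For (b), solve $\cL u_j+\Theta_jPU_0'=e_j$ under the constraint. Then $D\Theta_j=\av{U^*\cdot e_j}$. Subtract $\sum f_j\,(u_j,\Theta_j)$ and apply (a).

For (c), the transport bounds are uniform in $\Re z\ge0$, and the biomass estimate holds with $1+\ell^2+|z|$ in place of $1+\ell^2$. Stability covers the remaining compact set of $(z,\ell)$. The rest of the proof is unchanged.
\end{proof}

The next lemma reduces a linearized problem to a scalar differential equation. This is what makes the results independent of $L_y$.

\begin{lemma}\label{lem:ode}
Let $\tM$, $e$ and $e_0$ be real and periodic, with $\|e\|_2+\|e_0-U_0'\|_2=O(\eta)$. There are real continuous periodic functions $\gamma_1=O(\eta)$ and $\gamma_2=1/D+O(\eta)$ with the following property. If a constrained $u$ and a function $\xi(y)$ satisfy
\[
\tM(u,\xi')+\xi e=\nu e_0+f
\]
in the weighted space, with $\nu$ constant, then for every $y_0$
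\[
\|(u,\xi')\|_{2,y_0}\le C\bigl(|\xi(y_0)|+|\nu|+\|f\|_{2,y_0}\bigr),\qquad
|\xi'-\gamma_1\xi-\gamma_2\nu|(y_0)\le C\|f\|_{2,y_0}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:inv} and~\eqref{hardy}, the operator $\mathcal N_{y_0}(u,\Theta)=\tM(u,\Theta)+e\int_{y_0}^y\Theta$ is uniformly invertible in the norms centered at $y_0$. It depends continuously on $y_0$. The equation says
\[
\mathcal N_{y_0}(u,\xi')=-\xi(y_0)e+\nu e_0+f .
\]
Let $\gamma_1(y_0)$ and $\gamma_2(y_0)$ be the values at $y_0$ of the $\Theta$-components of $-\mathcal N_{y_0}^{-1}e$ and $\mathcal N_{y_0}^{-1}e_0$. All claims follow, since $\cM^{-1}U_0'$ is smooth, independent of $y$, and has $\Theta=1/D$.
\end{proof}

\subsection{Existence and uniqueness}

Put $p=\phi'$, $c=c_0+\lambda$ and $\nabla_y=\partial_y-p\partial_\theta$. The wave must satisfy
\begin{equation}\label{tw}
\begin{aligned}
0&=(v+c)W_\theta+h'\nabla_yW+(h''-1)W-WB^2+a,\\
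0&=B_{\theta\theta}+\nabla_y^2B+cB_\theta-mB+WB^2 .
\end{aligned}
\end{equation}
The derivative $p'$ occurs only in the term $-p'B_\theta$. Replace $-p'$ there by an independent unknown $\Theta$. The system becomes
\begin{equation}\label{proj}
\tM(u,\Theta)=-F+N(u,\Theta),\qquad F=\lambda U_0'-h'p\,QU_0'+h''QU_0+p^2PU_0'' .
\end{equation}
Here $\tau_1=\lambda-h'p$, $\tau_2=h'$, and $N$ consists of quadratic and cubic terms in $w,b,b_\theta,\Theta$.

Let $p$ be periodic with mean zero, let $\|p\|_4+|\lambda|\le\eta_0$, and let $\eps\le\eta_0$. For small $\eta_0$, Lemma~\ref{lem:inv} and the contraction principle give a unique small periodic solution of~\eqref{proj}, with $\|(u,\Theta)\|_4\le C\|F\|_4$. Applying the lemma at level $3$ to differences shows that this solution is Lipschitz in $(p,\lambda,h')$ with respect to $\|\cdot\|_3$. It remains to solve $\Theta=-p'$.

\emph{An a priori bound.} Suppose $\Theta=-p'$, and put $\cE=|\lambda|+\|p\|_\infty^2+\eps^2$. We have $\|p\|_4\le C(\|p\|_\infty+\|p'\|_4)$. Absorbing $\|p'\|_4^2$ in the bound for $F$ therefore gives $\|(u,p')\|_4\le C\cE$.

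Include $N$ in $\mathcal R$, so that $\tM$ is an $\cE^{1/2}$-perturbation. The functions $\lambda$, $h'p$, $h''$, $p^2$ are $O(\cE)$ in $\|\cdot\|_4$, while $(h'p)''$ and $(p^2)''$ are $O(\cE^{3/2})$ in $\|\cdot\|_2$. Lemma~\ref{lem:inv}(b) and~\eqref{coef} give
\begin{equation}\label{ric}
|Dp'+c_dp^2-c_vh'p-c_rh''-\lambda|\le C\bigl(\cE^{3/2}+\|h^{(4)}\|_{C^2}\bigr).
\end{equation}
A periodic function of mean zero has a zero where $p'\ge0$ and a zero where $p'\le0$. Evaluating~\eqref{ric} at both gives $|\lambda|\le C(\eps^2+\cE^{3/2})$. At a maximum of $|p|$ it gives
\[
|c_d|\,\|p\|_\infty^2\le|\lambda|+C\bigl(\eps\|p\|_\infty+\eps^2+\cE^{3/2}\bigr).
\]
Since $c_d\ne0$, we obtain $\cE\le C\eps^2$ once $\eta_0$ is fixed small enough. This proves the bounds in Theorem~\ref{thm:exist}, positivity, and (iii).

\emph{Existence.} Let $\bar\Theta$ be the mean of $\Theta$, and let $\partial_y^{-1}$ be the antiderivative of mean zero. We need a fixed point of
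\[
(p,\lambda)\longmapsto\bigl(-\partial_y^{-1}(\Theta-\bar\Theta),\ \lambda+D\bar\Theta\bigr).
\]
This map is continuous into periodic $H^4\times\mathbb R$ and bounded into $H^5\times\mathbb R$, so it is compact. Deform $h$ linearly to zero. For small $\eps_0$, the a priori bound excludes fixed points with $\|p\|_4+|\lambda|=\eta_0$ during the deformation. At $h=0$ it leaves only the origin. There $\Theta=-\lambda/D+O(\|p\|_4^2+\lambda^2)$, so the map has derivative zero at the origin. The Leray--Schauder degree is $1$, and a fixed point exists.

\emph{Uniqueness.} Subtract~\eqref{tw} for two small solutions, and put $\xi=p_1-p_2$. The result has the form
\[
\tM(u_2-u_1,\xi')+\xi e=(\lambda_1-\lambda_2)\,\partial_\theta(U_0+u_1)
\]
with $\eta=O(\eta_0)$. Lemma~\ref{lem:ode} gives $\xi'=\gamma_1\xi+\gamma_2(\lambda_1-\lambda_2)$, with $\gamma_2>0$. Since $\xi$ has a zero with $\xi'\ge0$ and a zero with $\xi'\le0$, we get $\lambda_1=\lambda_2$. Then $\xi=0$ and $u_1=u_2$. This proves (i).

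\subsection{Stability}

Let $\cA$ be the linearization of~\eqref{tw} with respect to $U$ at the wave, acting on periodic $H^2\times H^2$. It is a bounded perturbation of a diagonal transport--diffusion operator, so it generates a strongly continuous semigroup. For $\Re z>-1/2$, eliminating $w$ from $\cA-z$ leaves an elliptic operator with a compact perturbation. The spectrum there consists of isolated eigenvalues of finite multiplicity.

We have $\cA U_\theta=0$ and, for any $\psi(y)$,
\[
\cA(\psi U_\theta)=\psi''PU_\theta+\psi'e,\qquad e=h'QU_\theta+2P\nabla_yU_\theta=O(\eps).
\]
Write an eigenfunction with eigenvalue $z$ as $\psi U_\theta+\tilde u$, where $\tilde u$ satisfies the constraint. With the $\eps$-perturbation $\tM(\tilde u,\Theta)=\cA\tilde u+\Theta PU_\theta$, the eigenvalue problem reads
\[
\tM(\tilde u,\psi'')+\psi'e=z\psi(y_0)U_\theta+f,\qquad f=z\bigl[\tilde u+(\psi-\psi(y_0))U_\theta\bigr].
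\]
By~\eqref{hardy}, $\|f\|_{2,y_0}\le C|z|\bigl(\|(\tilde u,\psi'')\|_{2,y_0}+|\psi'(y_0)|\bigr)$. Let $|z|\le z_0$ with $z_0$ small. Lemma~\ref{lem:ode} then shows that $\psi\not\equiv0$ and that, at every point,
\begin{equation}\label{eig}
|\psi''-\gamma_1\psi'-z\gamma_2\psi|\le C|z|\bigl(|\psi'|+|z||\psi|\bigr).
\end{equation}

The positive periodic function $\rho(y)=\int_y^{y+L_y}\exp\bigl(\int_y^{y'}\gamma_1\bigr)dy'$ satisfies $\rho'+\gamma_1\rho=j$ for a real constant $j$. Evaluating at its minimum gives $|j|\le C\eps\min\rho$. Normalize $\int\rho|\psi|^2=1$ over a period, and put
\[
K^2=\int\rho|\psi'|^2,\qquad \gamma=\int\rho\gamma_2|\psi|^2=1/D+O(\eps).
\]
Testing~\eqref{eig} with $\rho\bar\psi$ gives
\[
\Bigl|K^2+z\gamma+j\int\bar\psi\psi'\Bigr|\le C|z|(K+|z|).
\]
The term containing $j$ is purely imaginary and has modulus at most $C\eps K$. If $\Re z\ge0$, the real part gives $K\le C|z|$. The full inequality then gives $|z|\le C(\eps+|z|)|z|$. For small $z_0$ and $\eps_0$ this forces $z=0$. Hence $\psi$ is constant and $\tilde u=0$.

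A generalized eigenfunction would satisfy $\psi''=\gamma_1\psi'+\gamma_2$, by Lemma~\ref{lem:ode}. This is impossible at a maximum of $\Re\psi$, so zero is algebraically simple. After decreasing $\eps_0$, Lemma~\ref{lem:inv}(c) bounds the resolvent for $\Re z\ge0$, $|z|\ge z_0$.

By the Gearhart--Pr\"uss theorem~\cite{Pr}, a semigroup on a Hilbert space decays exponentially if its resolvent is bounded on $\Re z\ge0$. Let $\Pi$ be the spectral projection onto $U_\theta$. We can thus choose $T$ with $\|e^{T\cA}(I-\Pi)\|\le1/4$.

The nonlinearity is a polynomial on the algebra $H^2$. The translates of the wave form a $C^2$ curve in $H^2$, because $U\in H^4$. So after time $T$, a perturbation of small size $\delta$ is within $\delta/4+O(\delta^2)\le\delta/2$ of a translate of the wave by $O(\delta)$. Iterating proves (ii), and completes Theorem~\ref{thm:exist}.\qed

\subsection{Proof of Theorem~\ref{thm:dir}}\label{app:dir}

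On the connected parameter set $0<k\le k_0$, $0<\sigma k\le k_0$ we have $\eps\le Ck_0$. By uniqueness, $p$ is odd about $0$ and $\pi/k$. By compactness and uniqueness, $p(Y/k)$ depends continuously on $(\sigma,k)$ in $C^1$. So~\eqref{rule} holds on a relatively open subset. We show that this subset is nonempty and closed.

\emph{Nonempty.} Take $\sigma=1$ and $g=v\cos Y$. With a positive integrating factor $\rho$, equation~\eqref{limit} becomes
\[
(\rho\,\Gamma\Phi')'=\rho\,(\Gamma\Lambda/D+\Gamma^2\cos Y),\qquad\Phi'(0)=\Phi'(\pi)=0 .
\]
The last bracket decreases strictly on $[0,\pi]$, and the right side has integral zero. The right side is therefore first positive and then negative. This gives the inequalities~\eqref{rule} for $\Phi$. Proposition~\ref{prop:shape} transfers them to $\phi$ for small $k$.

\emph{Closed.} At a limit point where~\eqref{rule} fails, $\Gamma p\ge0$ on $[0,\pi/k]$ and $p(y_0)=p'(y_0)=0$ at some $y_0$ in this closed interval. Differentiating~\eqref{tw} in $y$ gives, with $\tM$ and $e$ as in the stability proof,
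\[
\tM(-u_y,p'')=h'''QU_0+\tilde f,\qquad \tilde f=h'''Qu+h''Q(u_y-pU_\theta)-p'e .
\]
Since $p$ has a double zero at $y_0$, \eqref{hardy} gives
\[
\|\tilde f\|_{2,y_0}\le C\eps\bigl(\|h'''\|_{2,y_0}+\|(u_y,p'')\|_{2,y_0}\bigr).
\]
Assume $y_0\le\pi/(2k)$. Then $\|h'''\|_{4,y_0}\le C\sigma k^4(y_0+1)$. Use Lemma~\ref{lem:inv}(a) to absorb the unknown, and then apply part (b). For $|y-y_0|\le1$ we obtain
\[
p''(y)=-\Gamma\sigma k^3\sin ky+O\bigl((\eps+k^2)\sigma k^4(y_0+1)\bigr).
\]
For small $k_0$ we have $\sin ky\ge ky/2$ on $[y_0,y_0+1]$. Hence
\[
\Gamma p(y_0+1)=\Gamma\int_0^1(1-t)p''(y_0+t)\,dt\le\Bigl(-\frac{\Gamma^2}{12}+Ck_0\Bigr)\sigma k^4(y_0+1)<0,
\]
a contradiction. If $y_0>\pi/(2k)$, measure distance from $\pi/k$ and evaluate at $y_0-1$ instead.\qed

\section{Bands near onset}\label{app:onset}

\subsection{The bifurcation equation}

In~\eqref{oneD}, the uniform state has $W_*B_*=m$ and $a=m(r+s)/\sqrt s$. Put $W=W_*(1+w)$ and $B=B_*(1+b)$. Traveling waves satisfy
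\[
(v+c)w'-rw=sn,\qquad db''+cb'-mb=-mn,\qquad n=w+2b+b^2+2wb+wb^2 .
\]
Let $q=2\pi/L$. The Fourier coefficients obey $\mathsf p_jw_j=\mathsf q_jb_j=n_j$, where
\[
\mathsf p_j=-\tau+\frac{ijq(v+c)}s,\quad \mathsf q_j=1+j^2\kappa-ij\omega,\qquad
\tau=\frac rs,\quad\kappa=\frac{dq^2}m,\quad\omega=\frac{cq}m .
\]
Set $r=d=1$, except when differentiating, and define
\[
\chi=1-\kappa,\qquad Z=\chi+i\omega,\qquad R=|Z|^2,\qquad t=R-\chi .
\]
Mode $1$ is neutral when $1/\mathsf p_1+2/\mathsf q_1=1$, that is, when $\mathsf p_1=1-2/Z$. The real and imaginary parts give
\begin{equation}\label{neutral}
1+\tau=2\chi/R,\qquad qv=\omega(1+s-m\chi)/\chi .
\end{equation}
Since $s>\max(1,m-1)$, we have $0<t<\chi<1$ and $\omega>0$.

Put $\Delta_j=(\mathsf p_j-1)(\mathsf q_j-2)-2$. Then $\Delta_0=\tau-1\ne0$ and $R\Im\Delta_j=2j(j^2-1)\kappa\omega$, so only the modes $\pm1$ are critical. Also $R\Delta_2=6\Omega$, where $\Omega=t+2i\kappa\omega$ and $|\Omega|^2=t^2+4\kappa^2t+4\kappa^3\chi$.

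Apply Lyapunov--Schmidt reduction with $b_1=\delta$ real. At leading order $w_1=-Z\delta$. The coefficients of $\delta^2$ in modes $0$ and $2$ are
\[
b_0=\frac{(1-2\chi)(\chi-t)}t,\qquad w_0=-b_0-2(1-2\chi),\qquad
(b_2,w_2)=\frac{1-2Z}{\Delta_2}(\mathsf p_2,\mathsf q_2).
\]
The coefficient of $\delta^3$ in mode $1$ of $b^2+2wb+wb^2$ is
\[
G=2(b_0+w_0)-2Zb_0+2(1-\bar Z)b_2+2w_2-2Z-\bar Z .
\]
The reduced equation is smooth in $\delta^2$ and the parameters. To first order in $\delta^2$ and the parameter increments, it is
\begin{equation}\label{bif}
\cD:=\mathsf q_1^2\,(1-1/\mathsf p_1-2/\mathsf q_1)=\cG\delta^2,\qquad\cG=(2-Z)G .
\end{equation}
At onset $\mathrm d\cD=Z^2\,\mathrm d\mathsf p_1+2\,\mathrm d\mathsf q_1$. Using $s_r=-2/(1-\tau)$, we find
\begin{gather*}
\cD_c=-\frac{iq}m(2-m\tau Z^2),\qquad \cD_v=\cD_c+\frac{2iq}m,\qquad\cD_d=2\kappa,\\
\cD_r=\frac\tau tZ^2(-\chi+2i\omega),\qquad\cD_a=\frac{s_a}sZ(2-Z),\qquad s_a>0 .
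\end{gather*}
Since $m\tau<1+\tau=2\chi/R$,
\[
\Im(\cD_a\bar\cD_c)=\frac{qs_a}{ms}\,(4\chi\kappa+2R-m\tau^2R^2)>0 .
\]
So a branch bifurcates, and the growth rate of the critical mode decreases with $a$. The branch is supercritical exactly when $\Xi:=\Im(\cD_c\bar\cG)>0$. In that case~\eqref{bif} determines $(c,\delta^2)$ smoothly in terms of the parameters. At onset,
\begin{equation}\label{ders}
c_r=-\frac{\Im(\cD_r\bar\cG)}\Xi,\qquad D=-\frac{2q}m\frac{\Re\cG}\Xi,\qquad c_d=\frac{2\kappa\Im\cG}\Xi .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:onset}(a)}

We must show $\Im(\cD_r\bar\cG)>0$. Reduce products by $Z^2=2\chi Z-R$. First,
\[
R\bigl[(1-\bar Z)\mathsf p_2+\mathsf q_2\bigr]=2(1-2\chi)(R-3\chi)+(4-6\chi-R)Z .
\]
Multiplying by $1-2Z$ gives
\[
4\chi-6\chi^2+(10-20\chi)t-2t^2+\bigl[4-15\chi+12\chi^2+(12\chi-5)t\bigr]Z .
\]
Multiplying this by $\bar\Omega=t+2\kappa\chi-2\kappa Z$ gives $S_0+S_1Z$, where
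\begin{align*}
S_0&=2\kappa\chi(4-11\chi+6\chi^2)+(8-24\chi+22\chi^2-8\chi^3)t+10\chi(1-2\chi)t^2-2t^3,\\
S_1&=-2\kappa\chi(8-21\chi+12\chi^2)+(-16+55\chi-62\chi^2+24\chi^3)t+(8\chi-1)t^2 .
\end{align*}
Thus $G=G_0+G_1Z$, with real coefficients
\[
G_0=6\chi-4+\frac{S_0}{3|\Omega|^2},\qquad G_1=-1-2b_0+\frac{S_1}{3|\Omega|^2}.
\]
Next, $Z^2(-\chi+2i\omega)(2-\bar Z)=2Rt-JZ$, where $J=4\chi-3\chi^2+(4+\chi)t$. Therefore
\[
\Im(\cD_r\bar\cG)=\frac{\tau\omega}t\,\mathcal S,\qquad \mathcal S=-JG_0-2RtG_1 .
\]
Substitution gives
\[
\mathcal S=\chi(16-32\chi+10\chi^2)+(16-18\chi-6\chi^2)t+(8\chi-2)t^2-\frac{JS_0+2RtS_1}{3|\Omega|^2}.
\]
Collecting powers of $t$, with $\chi=1-\kappa$, we obtain
\[
\tfrac32|\Omega|^2\mathcal S=\kappa\chi^2\Pi_0+\chi\Pi_1t+\kappa\Pi_2t^2+\Pi_3t^3+(7-5\kappa)t^4,
\]
where
\begin{align*}
\Pi_0&=1+4\kappa-39\kappa^2+54\kappa^3+60\kappa^4,\\
\Pi_1&=1+4\kappa-41\kappa^2+22\kappa^3+210\kappa^4-36\kappa^5,\\
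\Pi_2&=12(1-4\kappa+2\kappa^2)^2+1+69\kappa^2-2\kappa^3,\\
\Pi_3&=6-15\kappa+71\kappa^2-34\kappa^3 .
\end{align*}
All four are positive for $0<\kappa<1$. The arithmetic--geometric mean inequality gives
\[
\Pi_0\ge(2\sqrt{60}+2\sqrt{216}-39)\kappa^2>0,\qquad
\Pi_1\ge(2\sqrt{174}+2\sqrt{88}-41)\kappa^2>0 .
\]
Positivity of $\Pi_2$ is immediate, and $\Pi_3\ge6-15\kappa+37\kappa^2>0$. Hence $\mathcal S>0$ and $c_r<0$.\qed

\subsection{Proof of Theorem~\ref{thm:onset}(b)}

Eliminating $\omega$ from~\eqref{neutral} gives
\begin{equation}\label{neutral2}
qv=\Bigl(\frac{2s}{(1+s)\chi}-1\Bigr)^{1/2}(1+s-m\chi).
\end{equation}
Here $\chi=1/2$. The right side increases from $2-m/2$ to infinity as $s$ increases from $1$, so there is exactly one root $s>1$. At this root $1/2<R<1$, and
\[
G_0=-1+\frac{(2R-1)(1-R)}{3R},\qquad G_1=-1-\frac{(1-R)(3R-1)}{3R^2}.
\]
Thus $G_1<-1<G_0<0$. Since $\omega<1$,
\[
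\Re\cG=\tfrac32G_0+(R+\tfrac12)G_1<G_1<\omega(G_1-G_0)=\Im\cG<0 .
\]
So $|\arg(-\cG)|<\pi/4$. Also $|m\tau Z^2|=m(1-R)<1$, so $|\arg(2-m\tau Z^2)|<\pi/6$. It follows that $\Xi>0$. By~\eqref{ders}, $D>0$ and $c_d\neq0$.

It remains to check the spectrum. In the rest frame, mode $(j,\ell)$ of the uniform state has the matrix
\[
\begin{pmatrix}ijqv-1-s&-2m\\ s&m-j^2q^2-\ell^2\end{pmatrix}.
\]
For $j=0$ it has negative trace and positive determinant. For $j^2q^2+\ell^2\ge m$ it is stable, because the energy $s|w|^2+2m|b|^2$ decreases strictly along each eigenvector. In the remaining case $j=\pm1$, an imaginary eigenvalue requires~\eqref{neutral2} with $\chi=1/2-\ell^2/m$. The right side of~\eqref{neutral2} decreases strictly in $\chi$, so this happens only at $\ell=0$. By continuity from large $\ell$, these modes are stable for $\ell\ne0$. At $\ell=0$ the trace shows that the other eigenvalue is stable.

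The estimates in Lemma~\ref{lem:inv} confine any eigenvalues with $\Re z\ge0$ to a bounded set of $(z,\ell)$. For small $\delta$ we therefore need only follow two eigenvalues of $\cL_\ell$ near $z=\ell=0$. Their sum and product are real and smooth in $(\delta^2,\ell^2)$.

At $\delta=0$, \eqref{bif} shows that they are $-\hat d\ell^2+O(\ell^4)$ and its conjugate, where $\hat d=2/(2-m\tau Z^2)$ has positive real part. At $\ell=0$ they are $0$ and $-\varrho\delta^2+O(\delta^4)$ with $\varrho>0$. This is the usual exchange of stability: differentiating the branch in $\delta$ shows that the second eigenvalue is, at leading order, $-2$ times the growth rate of the uniform state. Finally, the zero eigenvalue moves as $-D\ell^2$. Hence
\[
\text{sum}=-(\varrho\delta^2+2\Re\hat d\,\ell^2)(1+o(1)),\qquad
\text{product}=\ell^2(\varrho D\delta^2+|\hat d|^2\ell^2)(1+o(1)),
\]
which proves stability.\qed

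\section{Slowly migrating bands}\label{app:slow}

\subsection{The limiting profile}

The profile satisfies $\beta'^2=\beta^2-\frac23\beta^3-e$ with $0<e<1/3$, so $0<\beta<3/2$. Put $M_j=\av{\beta^j}$. Multiplying $\beta''=\beta-\beta^2$ by $\beta^j$ and averaging gives $M_2=\mu$ and
\[
(2j+3)M_{j+2}=3(j+1)M_{j+1}-3jeM_{j-1}.
\]
It follows that
\begin{equation}\label{mom}
M_3=\mu+E,\quad 5E=\mu-3e,\quad M_5=\tfrac{12}7M_3-\tfrac{15}7e\mu,\quad
\av{\beta\beta'^2}=\tfrac3{35}(2\mu-e-5e\mu).
\end{equation}
Also $\av{\beta'^2/\beta^2}=\av{\beta''/\beta}=1-\mu$. The first integral then gives $e\av{\beta^{-2}}=\mu/3$, so $3e\le\mu^3$ by Jensen's inequality.

Under the probability weight $\beta'^2/E$, the functions $\beta$ and $\beta^2$ have the same mean, since $\av{\beta'^2\beta''}=0$. That mean is therefore at most $1$. Jensen's inequality for $\beta^{-2}$ yields
\begin{equation}\label{jensen}
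(1-\mu)/E\ge1,\qquad\text{and hence}\qquad\mu<1 .
\end{equation}

Let $T(e)$ be the period of $\beta$. Differentiating $\oint\beta^j\beta'\,d\beta$ gives $(T\av{\beta^j\beta'^2})_e=-TM_j/2$. The cases $j=0,1$, together with~\eqref{mom}, give
\[
\frac{T_e}T=-\frac{\mu-3e}{6e(1-3e)}<0,\qquad T\mu_T=-\mu-\frac{3e(1-\mu)}{\mu-3e}.
\]
So each $T>2\pi$ determines one profile. Since $3e\le\mu^3$, we have $-\frac32\mu\le T\mu_T<0$.

Let $\cL_\beta=\partial^2-1+2\beta$ act on $T$-periodic functions. We use the classical fact that this Lam\'e operator has exactly one positive eigenvalue $\lambda_0$, a simple zero eigenvalue with odd eigenfunction $\beta'$, and otherwise negative spectrum~\cite{ABS}. Note that $\lambda_0<2$ and $\cL_\beta\beta=\beta^2$.

The $T$-periodic solution of $\tilde\beta''-\nu\tilde\beta+\tilde\beta^2=0$ has mean square $\nu^2\mu(T\sqrt\nu)$. Differentiating at $\nu=1$ gives, on even functions,
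\[
\av{\beta\cL_\beta^{-1}\beta}=\mu+\tfrac14T\mu_T\ge\tfrac58\mu .
\]
Let $\lambda_j$ be the even eigenvalues. Let $\pi_j$ be the squared coefficients of $\beta/\sqrt\mu$ in the corresponding orthonormal basis. We have shown that
\begin{equation}\label{sums}
\sum\pi_j=1,\qquad\sum\frac{\pi_j}{\lambda_j}\ge\frac58,\qquad\sum\pi_j\lambda_j=\frac{M_3}\mu\ge1,\qquad\sum\pi_j\lambda_j^2=\frac{M_4}\mu\le\frac94 .
\end{equation}

\subsection{The limiting spectrum}

At $v=\infty$ the water perturbation is independent of $\theta$. Eliminating it from the problem with eigenvalue $\lambda$ gives
\begin{equation}\label{nlep}
(\cL_\beta-z)b=\frac{2s}{\lambda+1+s}\,\frac{\av{\beta b}}\mu\,\beta^2,\qquad z=\frac{\lambda+\ell^2}m .
\end{equation}
Wei and Winter~\cite{WW} treat a problem of this type at $\ell=0$, and~\cite{KWTW} studies the transverse stabilization of homoclinic stripes. We give a direct argument for all $\ell$.

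Suppose $\Re\lambda\ge0$. On odd functions there is only the simple eigenvalue $\lambda=-\ell^2$, which forces $\ell=0$. For a nonzero even solution, pairing with the positive principal eigenfunction shows that $z=\lambda_0$ would imply $\av{\beta b}=0$. But $\av{\beta b}=0$ would make $b$ a multiple of that eigenfunction, a contradiction. Hence
\begin{equation}\label{disp}
f(z):=\sum\frac{\pi_j\lambda_j}{\lambda_j-z}=\frac{\lambda+1+s}{2s}.
\end{equation}
Put $\eta=m/(2s)<1/20$. For real $z>\lambda_0$ we have $f(z)\le-z^{-1}\sum\pi_j\lambda_j<0$. For $0\le z<\lambda_0$ we have $f(z)\ge1+5z/8$, while the right side of~\eqref{disp} is less than $1+\eta z$. So $z$ is not real.

Define $\Sigma_n=\sum\pi_j\lambda_j^n/|\lambda_j-z|^2$. The imaginary and real parts of~\eqref{disp} give $\Sigma_1=\eta$ and $\Sigma_2\ge1/2$. Since $|\lambda_j-z|\ge|z|-2$, the last bound in~\eqref{sums} gives $|z|\le2+3/\sqrt2$, so $|z|^2<17$. Expanding $|\lambda_j-z|^2$ in the two middle bounds gives
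\[
\Sigma_3\ge1-17\eta>\tfrac3{20},\qquad |z|^2\Sigma_{-1}\ge\tfrac58-\eta .
\]
Hence $\Sigma_3\Sigma_{-1}>\eta^2=\Sigma_1^2$, and the quadratic form
\[
(\xi_1,\xi_2)\longmapsto\sum_j\frac{\pi_j\lambda_j(\xi_1\lambda_j+\xi_2/\lambda_j)^2}{|\lambda_j-z|^2}
\]
is positive definite. But at $(1,-\lambda_0^2)$ its only positive term vanishes. This contradiction excludes all even eigenvalues with $\Re\lambda\ge0$.

\subsection{Proof of Theorem~\ref{thm:slow}}

\emph{Existence.} Put $V=v+c$ and $I=rW+WB^2$. The water equation for a traveling wave of~\eqref{oneD} is equivalent to
\[
W-\av W=V^{-1}\partial_\theta^{-1}(I-\av I),\qquad\av I=a .
\]
At $1/V=0$, the profile in the theorem solves these equations and the biomass equation with $c=0$. The linearization is invertible on even functions, by the case $\lambda=\ell=0$ above. On odd functions, the unknown $c$ and a phase condition remove the translation mode. The implicit function theorem gives a solution smooth in $(1/V,r,d)$, with $c=O(1/V)$. For large $v$, the relation $V=v+c$ determines $V$.

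\emph{Stability.} The resolvent $(\lambda+1+B^2-V\partial_\theta)^{-1}$ has $L^2$ norm at most $1$ for $\Re\lambda\ge0$. This confines such eigenvalues to a bounded set of $(\lambda,\ell)$, uniformly in $V$. Near that set, the resolvent converges in norm to $f\mapsto\av f/(\lambda+1+s)$, because its image has $\|w'\|\le C\|f\|/V$.

The analytic Fredholm problem for $b$ therefore converges to~\eqref{nlep}. The only eigenvalue that can reach $\Re\lambda\ge0$ is a simple one near $\lambda=\ell=0$. It is analytic in $\ell^2$, vanishes at $\ell=0$, and converges to $-\ell^2$. So it equals $-\ell^2(1+o(1))$. The band is stable, and $D\to1$.

\emph{The arcing number.} Multiplying the biomass equation by $B'$ gives
\[
3c\av{B'^2}=\av{W'B^3}=V^{-1}\av{(I-a)B^3}.
\]
Consequently, with convergence of the derivatives in $r$ and $d$,
\[
vc\longrightarrow\frac{d\,s\,(M_5-\mu M_3)}{3\mu E},\qquad\text{where}\quad T=L\sqrt{m/d},\quad a=\frac{m\sqrt\mu\,(r+s)}{\sqrt s}.
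\]
Smoothness in $1/V$ also gives $vc_v/c\to-1$. At $r=1$ we have $s_r=-2s/(s-1)$. By~\eqref{mom},
\[
M_5-\mu M_3=\tfrac67\bigl[2\mu(1-\mu)+(2+3\mu)E\bigr].
\]
These identities give the formula in~\eqref{four}, and~\eqref{jensen} gives the inequality. As $T\to2\pi$ we have $\beta\to1$ uniformly, so $\mu\to1$ and $(1-\mu)/E\to1$. Letting also $s\to\infty$ shows that the infimum is $4$.

\emph{Nondegeneracy.} Differentiating in $d$ gives
\[
\frac{c_d}c\longrightarrow A(T)+\frac{T\mu_T}2\,\frac{s+1}{s-1},
\]
where $A(T)$ is independent of $s$. Since $\mu_T<0$, this limit vanishes for at most one $s$. The equation $c_dc_r=Dc_v$ becomes $\Gamma c_d/c=1$ in the limit. That is a quadratic equation in $1/(s-1)$ with nonzero leading coefficient, so it excludes at most two more values.\qed

\begin{thebibliography}{99}
\bibitem{Mac} W.~A. Macfadyen, Vegetation patterns in the semi-desert plains of British Somaliland, \emph{Geogr. J.} 116 (1950).
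\bibitem{G} P. Gandhi, L. Werner, S. Iams, K. Gowda and M. Silber, A topographic mechanism for arcing of dryland vegetation bands, \emph{J. R. Soc. Interface} 15 (2018); arXiv:1803.08821.
\bibitem{K} C.~A. Klausmeier, Regular and irregular patterns in semiarid vegetation, \emph{Science} 284 (1999).
\bibitem{BCD} R. Bastiaansen, P. Carter and A. Doelman, Stable planar vegetation stripe patterns on sloped terrain in dryland ecosystems, \emph{Nonlinearity} 32 (2019); arXiv:1811.10226.
\bibitem{HS} M. Haragus and A. Scheel, Corner defects in almost planar interface propagation, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 23 (2006).
\bibitem{BCBD} R. Bastiaansen, M. Chirilus-Bruckner and A. Doelman, Pulse solutions for an extended Klausmeier model with spatially varying coefficients, \emph{SIAM J. Appl. Dyn. Syst.} 19 (2020); arXiv:1812.07804.
\bibitem{RGS} T.~V. Roberts, P. Gandhi and M. Silber, Curvature and confinement: robustness of dryland vegetation patterns on sloped, undulating terrain, arXiv:2610.41908 (2026).
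\bibitem{Ku} Y. Kuramoto, \emph{Chemical Oscillations, Waves, and Turbulence}, Springer, 1984.
\bibitem{LME} J. L\"ober, S. Martens and H. Engel, Shaping wave patterns in reaction-diffusion systems, \emph{Phys. Rev. E} 90 (2014); arXiv:1405.4321.
\bibitem{DSSS} A. Doelman, B. Sandstede, A. Scheel and G. Schneider, The dynamics of modulated wave trains, \emph{Mem. Amer. Math. Soc.} 199 (2009).
\bibitem{RW} B. de Rijk and J. van Winden, Stability and dynamics of planar fronts in reaction-diffusion systems under nonlocalized perturbations, arXiv:2601.05832 (2026).
\bibitem{vdS} S. van der Stelt, A. Doelman, G. Hek and J.~D.~M. Rademacher, Rise and fall of periodic patterns for a generalized Klausmeier--Gray--Scott model, \emph{J. Nonlinear Sci.} 23 (2013).
\bibitem{Siero} E. Siero, A. Doelman, M.~B. Eppinga, J.~D.~M. Rademacher, M. Rietkerk and K. Siteur, Striped pattern selection by advective reaction-diffusion systems: resilience of banded vegetation on slopes, \emph{Chaos} 25 (2015).
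\bibitem{Sh} J.~A. Sherratt, Pattern solutions of the Klausmeier model for banded vegetation in semiarid environments IV: slowly moving patterns and their stability, \emph{SIAM J. Appl. Math.} 73 (2013).
\bibitem{Pr} J. Pr\"uss, On the spectrum of $C_0$-semigroups, \emph{Trans. Amer. Math. Soc.} 284 (1984).
\bibitem{ABS} J. Angulo Pava, J.~L. Bona and M. Scialom, Stability of cnoidal waves, \emph{Adv. Differential Equations} 11 (2006).
\bibitem{WW} J. Wei and M. Winter, Stability of monotone solutions for the shadow Gierer--Meinhardt system with finite diffusivity, \emph{Differential Integral Equations} 16 (2003).
\bibitem{KWTW} T. Kolokolnikov, M. Ward, J. Tzou and J. Wei, Stabilizing a homoclinic stripe, \emph{Phil. Trans. R. Soc. A} 376 (2018).
\end{thebibliography}

\end{document}
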